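\documentclass[pra,twocolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\sx}{\sigma_x}
\newcommand{\sy}{\sigma_y}
\newcommand{\sz}{\sigma_z}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title{Exact gates at the finite-bandwidth speed limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Time-optimal quantum gates call for discontinuous fields, which a source of finite bandwidth $\Delta$ cannot produce. Truncating the Fourier series of such a field leaves a gate error and exceeds the amplitude bound by about 18\%. Here we construct band-limited pulses that respect the bound and give the gate exactly, and we prove that no pulse of the same bandwidth is faster at leading order. For almost every qubit gate, each bang-bang switch costs a time proportional to $\Delta^{-2}$, and starting and ending a sine series at zero field costs a time proportional to $\Delta^{-1}$. We find both sharp constants, as part of a linear trade-off among duration, peak amplitude and gate error. If the duration is held at its ideal value, an infidelity $O(\Delta^{-4})$ is achievable for every gate without overshoot. We also find the minimum time of a weakly driven $\pi$ rotation when only a few harmonics are available.
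\end{abstract}

\maketitle
The fastest way to perform a qubit gate with one bounded field is a bang-bang (BB) sequence, possibly containing an idle period~\cite{BC,BM,Billig}. Such sequences have been applied to strongly driven spins~\cite{Avinadav} and proposed for low-frequency superconducting qubits~\cite{Reparaz}. Their jumps, however, are out of reach of a source with finite bandwidth $\Delta$.
Hirose and Cappellaro~\cite{HC} addressed this with Fourier-approximated time-optimal (FATO) control, which keeps the optimal duration $T_*$ and truncates the Fourier series of the BB field. Their estimate of the infidelity is quadratic in the mean-square truncation error, and hence of order $\Delta^{-2}$. The field also exceeds its bound by the Gibbs factor $1.18$, however large $\Delta$ is.
Later schemes recover high or unit fidelity by smoothing the pulse and reoptimizing it numerically at a longer duration~\cite{Lin,Reparaz}, without a bound on how much longer it must be. The information-theoretic time-bandwidth limit~\cite{Lloyd,Lucarelli} tends to zero as $\Delta$ grows, so it does not resolve the approach to $T_*$. That approach has been studied for sampled controls~\cite{Dionis,Grids}, which are still allowed to jump. To our knowledge, the least price of a bandwidth limit has not been determined.

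Here we determine this price at leading order, with its constant. We replace each jump by an extremal band-limited profile and retime the sequence so that the gate is exact. We then prove a converse that covers band-limited pulses of any shape. The profiles come from the theory of one-sided approximation~\cite{Vaaler,CL}. Our contribution is to show that they solve the nonlinear gate problem, and to obtain the resulting speed limits.

\textbf{Extremal Switching Control --}
Consider $H(t)=H_0+u(t)H_1$, with traceless $H_0,H_1$ acting on $d$ levels. Our examples concern the qubit
\begin{equation}
H_0=\tfrac12\omega_0\sz,\qquad H_1=\tfrac12\Omega\sx,
\end{equation}
with $\omega_0,\Omega>0$, $\omega=\sqrt{\omega_0^2+\Omega^2}$ and $\tan\theta=\Omega/\omega_0$. We denote its $\pi$ rotations by X, Y and Z. Gates are compared up to a global phase, and $T_*$ is the least time in which a measurable control $|u|\le1$ produces the target $V$.

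On traceless Hermitian matrices we use $\langle M,M'\rangle=(4/d)\tr MM'$. Writing $U(T)=Ve^{-i\xi}$ with the smallest $\xi$, we call $\varepsilon=|\xi|$ the gate error. The fidelity $F=|\tr V^\dag U(T)|/d$ obeys $1-F\simeq\varepsilon^2/8$. For a qubit, $\varepsilon$ is the angle of the error rotation.

As in Ref.~\cite{HC}, the bandwidth is that of the waveform from which the pulse is cut. We consider three classes of waveforms:
\begin{itemize}
\item $\cB$: all bounded real functions with spectrum in $[-\Delta,\Delta]$;
\item $\cS\subset\cB$: the series $\sum_{\pi l/T\le\Delta}b_l\sin(\pi lt/T)$, which start and end at zero field;
\item $\cP\subset\cB$: the Fourier series of period $T$, which FATO uses.
\end{itemize}
The peak $A$ is the supremum of $|u|$ over all times. A bound on $[0,T]$ alone would make $\Delta$ irrelevant in $\cB$, since band-limited functions approximate any control on a finite interval.

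Let $u_*$ be a time-optimal control, $U(t)$ its propagator and $Q(t)=U^\dag H_1U$. The maximum principle~\cite{AS} gives a unit vector $p$ such that, with $\varphi(t)=\langle p,Q(t)\rangle$, we have $u_*=\sgn\,\varphi$ wherever $\varphi\ne0$, and $h=\langle p,U^\dag HU\rangle$ is a nonnegative constant. Set $L=\int_0^{T_*}|\varphi|\,dt$.
We call $u_*$ \textit{regular} if it is piecewise constant, $L>0$, and the vectors $Q(t_j)$ at its jump times $t_1,\dots,t_m$ span $p^\perp$. For a qubit, all optimal controls are regular unless $V$ lies in one of finitely many two-parameter families. This covers almost every gate, and it covers X and Y for $\theta\ne\pi/4$ (Appendix~\ref{app:BB}).

We use two switching profiles, $k=0,1$:
\begin{equation}
G_k(x)=\frac{2x}\pi\int_0^\infty\Big[1-\frac{E_k(x)^2}{E_k(i\zeta)^2}\Big]\frac{d\zeta}{x^2+\zeta^2},
\label{eq:G}
\end{equation}
where $E_0(x)=J_0(x/2)$ and $E_1(x)=\sin(x/2)/(x/2)$. Both have spectrum in $[-1,1]$ and satisfy $|G_k|\le1$. Every real $g$ with these two properties obeys
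\begin{equation}
\int_{-\infty}^\infty|x|^k\,|\sgn\,x-g(x)|\,dx\ge2\kappa_k,
\label{eq:ext}
\end{equation}
with equality for $g=G_k$ (Appendix~\ref{app:G}). The constants are
\begin{equation}
\kappa_0=\frac4\pi\int_0^\infty\frac{K_0(\zeta)}{I_0(\zeta)}d\zeta\approx1.74,\qquad\kappa_1=\frac{\pi^2}3.
\end{equation}

Given a piecewise constant $u$ on $[0,T]$, extend it to the line by constants (for $\cB$), as an odd $2T$-periodic function (for $\cS$), or $T$-periodically (for $\cP$). With $R_k=G_k-\sgn$, our waveform is
\begin{equation}
v(t)=u(t)+\tfrac12\sum_{\rm jumps}\lambda\,R_k\big(\Delta(t-\tau)\big),
\label{eq:v}
\end{equation}
where $\lambda$ and $\tau$ are the size and time of a jump. We take $k=0$ for jumps at multiples of $T$ and $k=1$ for the others.

\textbf{Speed and Fidelity at Finite Bandwidth --}
Assign to each class a small parameter $\delta$, and to each regular optimal control a cost $c$:
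\begin{align}
\cB:&\ \ \delta=\Delta^{-2},\quad c=\frac{2\pi^2}3\sum_j|\dot\varphi(t_j)|,\label{eq:cB}\\
\cS:&\ \ \delta=\Delta^{-1},\quad c=\kappa_0\big(|\varphi(0)|+|\varphi(T_*)|\big).\label{eq:cS}
\end{align}
In $\cP$ we treat the two gates studied in Ref.~\cite{HC}, using Eq.~(\ref{eq:cB}) for X and Eq.~(\ref{eq:cS}) for Y. For real $s,a$ and $b\ge0$, we ask for a pulse in the class with
\begin{equation}
T=T_*+s\delta,\qquad A\le1+a\delta,\qquad\varepsilon\le b\delta.
\label{eq:budget}
\end{equation}
Our main result, proved in Appendix~\ref{app:main}, is that the boundary of what can be done is
\begin{equation}
\boxed{\,hs+La+b=c\,}
\label{eq:main}
\end{equation}
in the following sense.

\textit{(I) If $hs+La+b>c$ for some regular optimal control, then for all sufficiently large $\Delta$ a pulse of the form~(\ref{eq:v}) satisfies~(\ref{eq:budget}). For $b=0$ the gate is exact.}

\textit{(II) Suppose every optimal control for $V$ is regular. If pulses in the class satisfy~(\ref{eq:budget}) along a sequence $\Delta\to\infty$, even with $s,a,b$ replaced by numbers converging to them, then $hs+La+b\ge c$ for some optimal control.}

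In particular, a vanishing overshoot $O(\delta)$ is enough for an exact gate in the time $T_*$ itself.

\textit{Gate Time --}
Let $T_\Delta$ be the infimum of the durations of exact gates with $A\le1$. If all optimal controls are regular and have $h>0$, then taking $a=b=0$ gives
\begin{equation}
T_\Delta=T_*+\delta\,\inf_{u_*}(c/h)+o(\delta).
\label{eq:T}
\end{equation}
For the X gate with $\theta>\pi/6$, which includes all ultrastrong driving, we obtain in $\cB$ and $\cP$
\begin{equation}
T_\Delta=T_*+\frac{4\pi^2}{3}\frac{\Omega^2}{\sqrt{3\Omega^2-\omega_0^2}}\frac1{\Delta^2}+o(\Delta^{-2}).
\label{eq:TX}
\end{equation}
For sine series the correction does not depend on the qubit parameters:
\begin{equation}
T_\Delta=T_*+2\kappa_0/\Delta+o(\Delta^{-1}).
\label{eq:TS}
\end{equation}
This holds for X and Y in $\cS$, and for Y in $\cP$, unless $2n\theta$ is an odd multiple of $\pi$ for some integer $n$. Thus the dominant cost lies at the ends of the pulse whenever the waveform is forced to cross zero there.

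\textit{Fidelity --}
At $T=T_*$ and $A\le1$, under the hypothesis of (II), the least infidelity is
\begin{equation}
1-F=\tfrac18(\inf_{u_*}c)^2\delta^2+o(\delta^2).
\end{equation}
The analytic weak-driving examples of Ref.~\cite{HC} have $\theta=\pi/2n$, with target X for odd $n$ and Y for even $n$. For $n\ge3$ they have $h=0$, and in $\cB$ we find
\begin{equation}
1-F\simeq\frac{\pi^4}{18}(n-1)^2\frac{\Omega^2\omega_0^2}{\Delta^4}.
\label{eq:Fweak}
\end{equation}
Alternatively, the gate can be made exact at $T_*$, and the least peak that allows this is
\begin{equation}
A=1+\frac{\pi^2}3\frac{n-1}n\frac{\omega^2}{\Delta^2}+o(\Delta^{-2}).
\label{eq:Aweak}
\end{equation}
Both formulas also hold in $\cP$ for odd $n$. In $\cS$, and in $\cP$ for even $n$, the least infidelity is still of exact order $\Delta^{-4}$. For these gates the FATO estimate is therefore improved by two powers of $\Delta$ within its own class of waveforms, with no overshoot, and the new exponent is optimal.

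The rate $\Delta^{-4}$ can be reached in $\cB$ with no regularity assumption. Take any measurable $|u|\le1$ on $[0,T]$ and expand it in the cosines $\cos(\pi lt/T)$. Weight the term of frequency $\nu\Delta$ by Bohman's factor~\cite{Bohman}, which is $(1-\nu)\cos\pi\nu+\pi^{-1}\sin\pi\nu$ for $\nu\le1$ and zero otherwise. The result has $A\le1$, and for a qubit it reproduces the gate of $u$ with
\begin{equation}
1-F\le\frac{\pi^4}8(1+\omega T)^2\frac{\Omega^2\omega_0^2}{\Delta^4}
\label{eq:univ}
\end{equation}
at every bandwidth (Appendix~\ref{app:F}).

\textit{Few Harmonics --}
For weak driving we can also keep $\Delta/\omega_0$ fixed. Let $(2N-3)\omega_0<\Delta<(2N-1)\omega_0$ with $N\ge2$, and let $T_{\rm R}=2\pi/\Omega$ be the duration of a resonant $\pi$ pulse. For X and Y in $\cB$ we prove in Appendix~\ref{app:few} that
\begin{equation}
\lim_{\Omega\to0}\frac{T_\Delta}{T_{\rm R}}=\frac N2\tan\frac\pi{2N}.
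\label{eq:stair}
\end{equation}
The speed limit is a staircase in $\Delta$. It starts at $1$ and tends to the BB value $\pi/4$ derived in Ref.~\cite{Lin}. The third harmonic alone gives $\sqrt3/2\approx0.866$. This is already below $\mathrm{Si}(\pi)/2\approx0.926$, the weak-driving ratio of FATO once its overshoot is accounted for~\cite{HC}.

\textbf{Extension to larger systems --}
Statements (I) and (II) hold in $\cB$ and $\cS$ for any $d$, as does the rate in Eq.~(\ref{eq:univ}). Both statements also extend to several fields, $H=H_0+\sum_{\ell\ge1}u_\ell H_\ell$ with $|u_\ell|\le1$. Each field has its own $Q_\ell$ and $\varphi_\ell$, and $L$ and $c$ are summed over the fields. Regularity then also requires that only one field jumps at each $t_j$, and that the other $\varphi_\ell$ are nonzero there. The spanning vectors are the $Q_\ell(t_j)$ of the jumping fields.

\textit{In conclusion}, a bandwidth limit need not cost any fidelity, and Eq.~(\ref{eq:main}) gives its least cost in time or amplitude. That law is asymptotic, and we have not estimated the bandwidth at which it sets in. The exact pulses require solving $d^2-1$ equations, whose leading-order solution is explicit. Two finer questions remain open. One is the constant of the $\Delta^{-4}$ law for sine series when $h=0$. The other is the true order in $\cB$ for bang-idle-bang gates, where $c=0$ and Eq.~(\ref{eq:T}) gives only $o(\Delta^{-2})$.

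\appendix
\section{Optimal controls of a qubit}\label{app:BB}
The structure of these controls is known~\cite{BC,BM,Billig,Reparaz}. We derive what we need, including uniqueness in the examples.

Let $\vec p(t)$ be the unit Bloch vector of $UpU^\dag$. It obeys $\dot{\vec p}=(\omega_0\hat z+\Omega u\hat x)\times\vec p$, and
\[
\varphi=\Omega p_x,\quad\dot\varphi=-\Omega\omega_0p_y,\quad h=\omega_0p_z+\Omega|p_x|.
\]
Bangs are rotations about $\vec n_\pm=(\pm\sin\theta,0,\cos\theta)$, and idle arcs are rotations about $\hat z$. No arc of an optimal control makes a full turn, since such a turn could be deleted.

At a zero of $\varphi$ we have $p_z=h/\omega_0$. If $h>\omega_0$ there is no zero, and the control is one bang. If $h<\omega_0$ all zeros are simple, and the control is BB. If $h=\omega_0$, zeros occur only at $\vec p=\hat z$. A bang joining two of them would be a full turn, so the zero set is connected. On it $u=0$, and the control is bang-idle-bang, with some arcs possibly absent.

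Let $\vec m=(\cos\theta,0,-\sin\theta)$. During a positive bang, $p_x$ increases with $\vec p\cdot\vec m$, and it vanishes when $\vec p\cdot\vec m=-(h/\omega_0)\sin\theta$. Hence an interior bang turns through an angle $2\gamma\in[\pi,2\pi)$, with $2\gamma=\pi$ exactly when $h=0$. For $h>0$, at both of its ends,
\begin{equation}
|\dot\varphi|=h\,\Omega\sin\theta\,|\tan\gamma|.
\label{eq:slope}
\end{equation}

A control with at least three arcs has $L>0$. The vectors $Q(t_1)$ and $Q(t_2)$ lie in the plane $p^\perp$, and they are independent unless the arc between them maps $\hat x$ to $\pm\hat x$. Only an idle half-turn does so. Thus all optimal controls are regular unless $V$ is a product of two arcs, or of a bang, Z and a bang.

Since Z exchanges $\vec n_+$ and $\vec n_-$, the gates X and Y can be exceptional only if one of them is a product of two arcs. For axes $\vec e,\vec e\,'$ this requires $\vec e\cdot V\vec e\,'=\vec e\cdot\vec e\,'$. For X this reads $e_ze'_z=0$, which is impossible. For Y it reads $\vec e\cdot\vec e\,'=0$, which forces $\theta=\pi/4$.

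For X and Y we have $\vec p(T_*)=V\vec p(0)$, so conservation of $h$ forces $p_z(0)=0$. Therefore
\begin{equation}
|\varphi(0)|=h,\qquad\varphi(T_*)=\pm\varphi(0),
\label{eq:ends}
\end{equation}
with the upper sign for X. If $h=0$, the control consists of $n$ half-turns. These move the north pole by $2n\theta$ along a great circle, so $2n\theta$ must be an odd multiple of $\pi$. The product is then X for odd $n$ and Y for even $n$. In all cases $u_*(T_*)=\pm u_*(0)$, with the sign in Eq.~(\ref{eq:ends}). If $h>0$, then $c/h=2\kappa_0$ in Eq.~(\ref{eq:cS}), and Eq.~(\ref{eq:TS}) follows.

\subsection{Weak Driving}
Let $\theta=\pi/2n$ with $n\ge3$. The $n$ alternating half-turns give the target in time $n\pi/\omega$. Since $h\le\Omega<\omega_0$, any optimal control is BB.

A bang changes the polar angle of a Bloch vector by at most $2\theta$, with equality only for a half-turn. So at least $n$ bangs are needed, and exactly $n$ suffice only if all are half-turns. By parity, any other candidate has at least $n+2$ bangs. Its interior bangs alone last at least $n\pi/\omega$, so it is slower.

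The optimum is therefore unique up to sign, with $\varphi=\pm\Omega\cos\theta\sin\omega t$. This gives $h=0$, $L=2n\Omega\omega_0/\omega^2$ and $|\dot\varphi|=\Omega\omega_0$ at each of the $n-1$ switches. Equations~(\ref{eq:Fweak}) and~(\ref{eq:Aweak}) follow.

\subsection{Ultrastrong Driving}
Let $V={\rm X}$ and $\theta>\pi/6$. Consider a turn through $2\gamma$ about $\cos\chi\,\vec n_+-\sin\chi\,\vec m$, placed between two turns through $\psi$ about $\vec n_+$. Here $\chi=2\theta$ for a bang and $\chi=\theta$ for an idle arc. As a quaternion the product is
\[
(\cos\gamma+\sin\gamma\cos\chi\,\vec n_+)e^{\psi\vec n_+}-\sin\gamma\sin\chi\,\vec m .
\]
It equals $-\hat x=-\sin\theta\,\vec n_+-\cos\theta\,\vec m$ when
\[
\sin\gamma\sin\chi=\cos\theta,\quad e^{i\psi}=-\frac{\sin\gamma\cos\chi+i\cos\gamma}{\sin\theta}.
\]
Unequal outer angles give nothing new. The part orthogonal to $1$ and $\vec n_+$ still has modulus $\sin\gamma\sin\chi$, and once $\gamma$ is fixed the target determines both outer angles modulo $2\pi$.

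A middle bang has $\gamma\ge\pi/2$, so $\sin\gamma=1/(2\sin\theta)$ and $\psi=2\pi-2\gamma$. This is the sequence of Ref.~\cite{HC}, with $\omega T=2\pi+\psi<3\pi$. One bang cannot give X, and five or more take longer than $3\pi$.

A middle idle arc needs $\theta\ge\pi/4$, where the three-bang sequence has $\omega T\le5\pi/2$. The idle candidate has $\sin\gamma=\cot\theta$, $\cos\psi=-\cot^2\theta$ and $\omega T=2\psi+2\gamma/\cos\theta$. There are three cases.
\begin{itemize}
\item If $\gamma<\pi/2$, then $\psi>\pi$ and $\omega T>2\pi+2$.
\item If $\gamma\ge\pi/2$ and $\cos\theta\le2/3$, then $\psi>\pi/2$ and $\omega T>5\pi/2$.
\item If $\gamma\ge\pi/2$ and $\cos\theta>2/3$, then $\psi>3\pi/4$ and $\omega T>(3/2+\sqrt2)\pi$.
\end{itemize}
So the three-bang sequence is the unique optimum up to sign. It is regular and has $h>0$. Equation~(\ref{eq:slope}) gives $|\dot\varphi|/h=\Omega^2/\sqrt{3\Omega^2-\omega_0^2}$ at both switches, and Eq.~(\ref{eq:TX}) follows.

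\section{Switching profiles}\label{app:G}
Up to scale, $G_1$ is the interpolant of the sign function studied by Vaaler~\cite{Vaaler}, and $G_k(x)/x$ is an extremal minorant of $1/|x|$ of the kind constructed by Carneiro and Littmann~\cite{CL}. We include a direct verification.

The integrand in Eq.~(\ref{eq:G}) is entire in $x$, because $E_k$ is even. For complex $x$, choose a circle about $x$ of radius at most $5$ that stays at distance at least $1$ from $\pm i\zeta$. Since $|E_k(x)|^2\le e^{|x|}$ and $E_k(i\zeta)\ge1$, the maximum modulus principle bounds the integrand by a constant times $e^{|x|}$. For $\zeta>2|x|+1$ it is $O(e^{|x|}/\zeta^2)$. Hence $G_k$ is entire of exponential type at most $1$.

For $x>0$ the bracket in Eq.~(\ref{eq:G}) lies in $[0,1]$, and
\begin{equation}
1-G_k(x)=\frac{2x}\pi\int_0^\infty\frac{E_k(x)^2\,d\zeta}{E_k(i\zeta)^2(x^2+\zeta^2)}.
\label{eq:1-G}
\end{equation}
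Thus $0\le G_k\le1$ there, $G_k=1$ at the positive zeros of $E_k$, and $R_k(x)=O(|x|^{-2-k})$. By the Paley--Wiener--Schwartz theorem the spectrum of $G_k$ lies in $[-1,1]$.

Put $\nu=k/2$, so that $E_k(x)\propto x^{-\nu}J_\nu(x/2)$. Inserting the standard integral $\int_0^\infty xJ_\nu(x)^2(x^2+\zeta^2)^{-1}dx=I_\nu(\zeta)K_\nu(\zeta)$ in Eq.~(\ref{eq:1-G}) gives
\[
\int_0^\infty x^k(1-G_k)\,dx=\frac{2^{k+2}}\pi\int_0^\infty\zeta^k\frac{K_\nu(\zeta)}{I_\nu(\zeta)}d\zeta=\kappa_k .
\]
For $k=1$ we used $K_{1/2}/I_{1/2}=\pi/(e^{2\zeta}-1)$.

To prove Eq.~(\ref{eq:ext}), note that $|\sgn\,x-g|=1-g\,\sgn\,x$. Only the odd part of $g$ matters, so we may assume that $g$ is odd and the integral finite. We use the quadrature theorem of Refs.~\cite{FO,GR}: if $\nu>-1$, $f$ is even and entire of type at most $1$, and $x^{2\nu+1}f\in L^1(0,\infty)$, then $\int_0^\infty x^{2\nu+1}f\,dx$ is a sum, with positive weights, of the values of $f$ at the positive zeros of $J_\nu(x/2)$. The function $f=(g-G_k)/x$ meets these conditions and is nonpositive at those zeros. Hence $\int_0^\infty x^k(g-G_k)\,dx\le0$, as required.

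\section{Proof of the trade-off}\label{app:main}
Let $u,v$ be uniformly bounded controls, $w(t)=\int_0^t(v-u)\,dt'$ and $C=i[H_1,H_0]$. Following Goh~\cite{Goh}, set $\tilde U=e^{iwH_1}U_v$. Then
\begin{equation}
i\dot{\tilde U}=(H_0+uH_1+wC+\mathcal R)\tilde U,
\label{eq:goh}
\end{equation}
with $\|\mathcal R\|\le\frac12w^2\|[H_1,C]\|$. The operator $Q_u=U_u^\dag H_1U_u$ has derivative $\dot Q_u=-U_u^\dag CU_u$. Expanding $U_u^\dag\tilde U$ to first order, we get $U_v(T)=U_u(T)e^{-i\eta}$ with
\begin{align}
\eta&=w(T)Q_u(T)-\int_0^Tw\,\dot Q_u\,dt+O(\varrho)\nonumber\\
&=\int_0^T(v-u)Q_u\,dt+O(\varrho),
\label{eq:comp}
\end{align}
where $\varrho=w(T)^2+\int_0^Tw^2dt$. In particular, weak convergence of bounded controls implies uniform convergence of $U$, $Q$ and $\dot Q$.

Fix a regular optimal control $u_*$ with jumps $\lambda_j$. For $y=(\tau_1,\dots,\tau_m,T,\alpha)$ near $y_*=(t_1,\dots,t_m,T_*,1)$, let $u_y$ be $\alpha u_*$ with its jumps moved to $\tau_j$ and its end moved to $T$. Let $\Phi(y)$ be its error generator $\xi$. At $y_*$,
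\[
d\Phi=-\sum_j\lambda_jQ(t_j)\,d\tau_j+\Big(\int u_*Q\,dt\Big)d\alpha+H_f\,dT,
\]
where $H_f=V^\dag H(T_*)V$. Since $\varphi(t_j)=0$,
\begin{equation}
\langle p,d\Phi\rangle=L\,d\alpha+h\,dT.
\label{eq:pdPhi}
\end{equation}
By regularity, the $(\tau,\alpha)$ part of $d\Phi$ is onto. Let $M$ be a linear right inverse of it. We will also use that $\lambda_j=2\,\sgn\,\dot\varphi(t_j)$ whenever $\dot\varphi(t_j)\ne0$.

\subsection{Achievability}
Apply Eq.~(\ref{eq:v}) to $u_y$, with $y-y_*=O(\delta)$. All estimates below are uniform in $y$. The derivative of $v$ is a sum of translates of $G_k'(\Delta t)$, so $v$ has bandwidth $\Delta$. It also has the symmetry and period of the extension of $u_y$, so it lies in the required class.

At any time, smoothing the nearest jump gives a value between the two adjacent levels, since $|G_k|\le1$. The other jumps add $O(\Delta^{-2-k})$ in total, with $k$ the smallest index used. Hence $A\le\alpha+o(\delta)$.

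First suppose that there is no jump at the ends, as in $\cB$, or in $\cP$ for X. The primitive $\bar R(x)=\int_{-\infty}^xR_1$ is $O((1+|x|)^{-2})$ and has integral $-\int xR_1\,dx=2\kappa_1$. On $[0,T]$,
\[
w(t)=\frac\alpha{2\Delta}\sum_j\lambda_j\bar R\big(\Delta(t-\tau_j)\big)+O(\Delta^{-3}).
\]
So $w(T)$ and $\varrho$ are $O(\Delta^{-3})$, and Eq.~(\ref{eq:comp}) gives $\eta=\delta\Gamma+o(\delta)$ with
\[
\Gamma=-\kappa_1\sum_j\lambda_j\dot Q(t_j).
\]

In $\cS$, and in $\cP$ for Y, we have $w=O(\Delta^{-1})$ and $\varrho=O(\Delta^{-2})$. The interior jumps contribute $O(\Delta^{-2})$. Half of each end profile lies in $[0,T]$, so the second line of Eq.~(\ref{eq:comp}) gives $\eta=\delta\Gamma+o(\delta)$ with
\[
\Gamma=-\kappa_0\big[u_*(0)Q(0)+u_*(T_*)Q(T_*)\big].
\]
In both cases $\langle p,\Gamma\rangle=-c$.

Now fix $T=T_*+s\delta$ and set $(\tau-t,\alpha-1)=\delta Mz$. The error generator of $v$ is continuous in $z$, and uniformly on bounded sets
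\[
\xi/\delta=z+\Gamma+sH_f+o(1).
\]
Apply Brouwer's theorem to $z\mapsto z-\xi/\delta-bp$ on a unit ball about $z_0=-\Gamma-sH_f-bp$. It yields a point $z=z_0+o(1)$ at which $\xi=-b\delta p$ exactly. By Eq.~(\ref{eq:pdPhi}),
\[
L(\alpha-1)/\delta=\langle p,z\rangle=c-hs-b+o(1).
\]
If $hs+La+b>c$, it follows that $A\le1+a\delta$ for large $\Delta$. This proves (I).

For the weak-driving examples in $\cS$, and in $\cP$ with even $n$, we have $\varphi(0)=\varphi(T_*)=0$. Here we use $G_1$ at every jump, so that $A\le\alpha+O(\Delta^{-3})$. Take $T=T_*$ and $(\tau-t,\alpha-1)=Mz/\Delta$. Since $\int|xR_1|\,dx<\infty$, we get
\[
\xi=(z+\Gamma')/\Delta+O(\Delta^{-2}),
\]
where $\Gamma'$ is a combination of $Q(0)$ and $Q(T_*)$, and so is orthogonal to $p$. Solving $\xi=-bp/\Delta^2$ on the unit ball about $-\Gamma'$ gives $L(\alpha-1)=(-b+O(1))\Delta^{-2}$, with the $O(1)$ term bounded independently of $b$. A large fixed $b$ therefore gives $A\le1$ and $1-F=O(\Delta^{-4})$. The matching lower bound is inherited from $\cB$.

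\subsection{Converse}
The idea is to sharpen the switches of a competing pulse, and to show that the gain cannot be large enough to beat $T_*$.

Write the pulses as $Au_\Delta$, with $|u_\Delta|\le1$ on the line and $A=1+(a+o(1))\delta$. Along a subsequence, $u_\Delta$ converges weakly to a control $u_*$ that gives $V$ at time $T_*$. This control is optimal, and hence regular.

\textit{Step 1.} Let $|\tilde u_\Delta|\le1$ be any controls, band-limited or not, that converge weakly to $u_*$. Let $\tilde\xi$ be the error generator of $A\tilde u_\Delta$ at time $T$. We claim that
\begin{equation}
\langle p,\tilde\xi\rangle\le h(T-T_*)+L(A-1)+o(r),
\label{eq:step1}
\end{equation}
where $r=|\tilde\xi|+|T-T_*|+|A-1|$.

Cut $\tilde u_\Delta$ at $t_1,\dots,t_m$. Stretch the pieces linearly to the intervals specified by a parameter $y$, multiply by $\alpha$, and call the resulting error generator $\Phi_\Delta(y)$. The propagator of each piece is an entire function of $\alpha$ and the stretch factor, locally bounded uniformly in $\Delta$. It converges for real values of these parameters. By Vitali's theorem, $\Phi_\Delta\to\Phi$ in $C^1$ near $y_*$.

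We have $\Phi_\Delta(t,T,A)=\tilde\xi$. The inverse function theorem, which applies uniformly in $\Delta$, gives a zero $(\tau,T_*,\alpha)$ of $\Phi_\Delta$ within $O(r)$ of that point. If $\alpha<1$, the implicit function theorem would give nearby zeros with $\alpha<1$ and duration below $T_*$, which is impossible. So $\alpha\ge1$. By Eq.~(\ref{eq:pdPhi}),
\[
0=\langle p,\tilde\xi\rangle+h(T_*-T)+L(\alpha-A)+o(r),
\]
and Eq.~(\ref{eq:step1}) follows.

\textit{Step 2, class $\cB$.} Choose $\rho\to0$ so slowly that $\rho\Delta\to\infty$ and $\sup_{t\le T_*}|\int_0^t(u_\Delta-u_*)|=o(\rho)$. For each $j$ with $\dot\varphi(t_j)\ne0$, replace $u_\Delta$ on $I_j=[t_j-\rho,t_j+\rho]$ by the step $\sgn[\dot\varphi(t_j)(t-\tau_j)]$ that has the same integral. Then $\tau_j-t_j=o(\rho)$. Call the new control $\tilde u_\Delta$.

The function $w=\int_0^t(\tilde u_\Delta-u_\Delta)$ is $O(\rho)$ and vanishes outside the $I_j$. On $I_j$ its sign is opposite to that of $\dot\varphi(t_j)$, and
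\[
D_j:=\int_{I_j}|w|\,dt=\int_{I_j}|t-\tau_j|\,|\tilde u_\Delta-u_\Delta|\,dt .
\]
With $D=\sum_jD_j$ we have $\varrho=o(D)$. Equation~(\ref{eq:comp}) then gives $|\eta|=O(D)$ and
\[
\langle p,\eta\rangle=\sum_j|\dot\varphi(t_j)|D_j+o(D).
\]
The new error is $\tilde\xi=\xi+\eta+O(|\xi||\eta|)$, and $|\xi|\le(b+o(1))\delta$. So Eq.~(\ref{eq:step1}) becomes
\begin{equation}
\sum_j\big(|\dot\varphi(t_j)|-o(1)\big)D_j\le\big(hs+La+b+o(1)\big)\delta.
\label{eq:step2}
\end{equation}

The functions $g_\Delta(x)=u_\Delta(\tau_j+x/\Delta)$ are bounded by $1$ and have spectrum in $[-1,1]$. By Bernstein's inequality they are equicontinuous, so every subsequence has a locally uniform limit point with the same two properties. The rescaled intervals $I_j$ exhaust the line. Fatou's lemma and Eq.~(\ref{eq:ext}) therefore give $\liminf\Delta^2D_j\ge2\kappa_1$. Inserting this in Eq.~(\ref{eq:step2}) proves (II) for $\cB$, and hence for X in $\cP\subset\cB$.

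\textit{Step 2, class $\cS$.} If $\varphi(0)\ne0$, replace $u_\Delta$ by $\sgn\,\varphi(0)$ on $[0,\rho]$, and do the same at the other end. Let $D_0$ and $D_T$ be the $L^1$ norms of these changes. Now $\varrho=O((D_0+D_T)^2)$, and the second line of Eq.~(\ref{eq:comp}) gives
\[
\langle p,\eta\rangle=|\varphi(0)|D_0+|\varphi(T_*)|D_T+o(D_0+D_T).
\]
This leads to the analogue of Eq.~(\ref{eq:step2}). A sine series is odd about both ends. Rescaling about each end and using Eq.~(\ref{eq:ext}) with $k=0$ gives $\liminf\Delta D_{0,T}\ge\kappa_0$ at each modified end, which proves (II).

For Y in $\cP$, Eq.~(\ref{eq:ends}) shows that the two end windows have equal weights and form the two sides of one jump of the periodic waveform. Equation~(\ref{eq:ext}) gives $\liminf\Delta(D_0+D_T)\ge2\kappa_0$, with the same conclusion.

\subsection{Several Fields}
Equation~(\ref{eq:comp}) remains valid for a bounded time-dependent $H_0$. We can therefore change one field at a time, treating the others as part of the drift. The retiming and Step~1 act on all fields together and are unchanged. So are the estimates for $\cS$.

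The estimates for $\cB$ need $\dot Q_\ell$ to converge uniformly near each jump of field $\ell$. In the construction this holds because the other fields are constant there up to $o(1)$. In the converse, we first replace the other fields on $I_j$ by their values $\sgn\,\varphi_{\ell'}(t_j)$. As in Step~2 for $\cS$, each such change, of $L^1$ norm $D'$, adds $(|\varphi_{\ell'}(t_j)|-o(1))D'\ge0$ to the left side of Eq.~(\ref{eq:step2}). These terms can be dropped.

\section{Fidelity for an arbitrary control}\label{app:F}
Extend $u$ to an even $2T$-periodic function. The weighted cosine series $v$ is its convolution with
\[
\mathcal K(t)=\frac{4\pi\Delta\cos^2(\Delta t/2)}{(\pi^2-\Delta^2t^2)^2}.
\]
This is an even probability density with second moment $\pi^2/\Delta^2$, so $|v|\le1$. Define
\[
W(t)=\int\mathcal K(\zeta)\int_0^\zeta(\zeta-\zeta')\,u(t+\zeta')\,d\zeta'd\zeta .
\]
Then $\dot W=\int\mathcal K(\zeta)\int_0^\zeta u(t+\zeta')\,d\zeta'd\zeta$ and $\ddot W=v-u$. Since $W$ is even about $0$ and $T$, we have $\dot W=w$ and $w(T)=0$. Moreover $|W|\le\pi^2/(2\Delta^2)$ and $|w|\le\pi/\Delta$.

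By Eq.~(\ref{eq:goh}), $e^{iWC}\tilde U$ evolves under the Hamiltonian $e^{iWC}(H_0+uH_1+\mathcal R)e^{-iWC}$. Duhamel's formula, together with the two end factors $e^{iWC}$, gives
\begin{multline*}
\|U_v(T)-U_u(T)\|\le\frac{\pi^2}{\Delta^2}\Big[\|C\|+\frac T2\|[H_1,C]\|\\
+\frac T2\max_\pm\|[H_0\pm H_1,C]\|\Big].
\end{multline*}
For the qubit, $C=\Omega\omega_0\sy/2$, and the right side is at most $\pi^2\Omega\omega_0(1+\omega T)/(2\Delta^2)$. Equation~(\ref{eq:univ}) follows from $1-F\le\frac12\|U_v-U_u\|^2$.

\section{Few harmonics}\label{app:few}
The waveform problem used here is known from class-F amplifier design~\cite{Rhodes}. Let $q$ be a trigonometric polynomial of degree at most $2N-2$ with $|q|\le1$. The mean of $q(x)\sin x$ equals its average over the $2N$ nodes $\pi l/N$. By translation, it follows that
\begin{equation}
\Big|\frac1{2\pi}\int_0^{2\pi}q\,e^{ix}dx\Big|\le\mu:=\frac1N\cot\frac\pi{2N}.
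\label{eq:mu}
\end{equation}
Equality is attained by
\[
q_N(x)=\frac{2\sin x}\pi\!\int_1^\infty\!\Big[1-\frac{\mathcal U(\cos x)^2}{\mathcal U(\zeta)^2}\Big]\frac{\zeta(\zeta^2-1)^{-1/2}d\zeta}{\zeta^2-\cos^2x},
\]
where $\mathcal U(\cos x)=\sin Nx/\sin x$. Indeed, $\mathcal U^2$ is an even polynomial of degree $2N-2$, so $q_N$ is a sine polynomial of degree $2N-3$. The bracket lies in $[0,1]$, and replacing it by $1$ gives $\sgn\sin x$. Thus $|q_N|\le1$, and $q_N=\sgn\sin x$ at the nodes.

For the lower bound, take any $u\in\cB$ with $A\le1$. Average its translates by multiples of $2\pi/\omega_0$ over a window of length $\Lambda$, a whole number of periods. As $\Lambda\to\infty$, every limit of such averages is periodic, bounded by $1$ and of degree at most $2N-2$. By compactness and Eq.~(\ref{eq:mu}), the integral of $ue^{i\omega_0t}$ over the window has modulus at most $(\mu+o(1))\Lambda$, uniformly in $u$ and in the position of the window.

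In the frame rotating at $\omega_0$, each window therefore produces a rotation through at most $\Omega\Lambda(\mu+o(1))+O(\Omega^2\Lambda^2)$. In this frame the target is a $\pi$ rotation about an equatorial axis, and rotation angles are subadditive. Letting $\Omega\to0$ and then $\Lambda\to\infty$ gives $\liminf\Omega T_\Delta\ge\pi/\mu$.

For the upper bound, fix $\alpha_0<1$ and $T=\pi/(\Omega\mu\alpha_0)$, and drive with $u=\alpha\,q_N((\omega_0+\Omega\nu)t+\beta)$. For bounded $\nu$ and small $\Omega$ this has bandwidth below $\Delta$. First-order averaging gives the propagator in the rotating frame, up to a uniform error $O(\Omega)$, as
\[
e^{-i\Omega T\nu\sz/2}\,e^{-i\Omega T(\alpha\mu\,\vec e_\beta\cdot\vec\sigma-\nu\sz)/2},
\]
where $\vec e_\beta=(\sin\beta,-\cos\beta,0)$. This expression does not depend on $\Omega$. At $(\alpha,\nu)=(\alpha_0,0)$ it is the $\pi$ rotation about $\vec e_\beta$, which equals the target for a suitable $\beta$.

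At that point the derivatives with respect to $\alpha$ and $\beta$ generate rotations about $\vec e_\beta$ and $\hat z$. The derivative with respect to $\nu$ has a nonzero component along $\hat z\times\vec e_\beta$. The three are independent, uniformly in $\beta$, so Brouwer's theorem gives an exact gate with $\alpha=\alpha_0+O(\Omega)<1$. Letting $\alpha_0\to1$ shows that $\Omega T_\Delta\to\pi/\mu$, which is Eq.~(\ref{eq:stair}).

\end{document}
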